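\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem*{Que}{Question}
\theoremstyle{remark}
\newtheorem*{Rem}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fz}{\mathfrak z}
\newcommand{\form}[2]{\langle#1\,|\,#2\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rad}{rad}

\begin{document}

\title{A Burnside theorem for radical-free vertex algebras}
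\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}
Li \cite{li94} determined the invariant bilinear forms on a vertex operator algebra. Roitman \cite{roit} freed this theory from the Virasoro element and from finiteness conditions, and used it to define the radical of a vertex algebra. He found that an algebra with zero radical has almost all the features of a conformal field theory, except that its homogeneous components might be infinite-dimensional. He asked whether this can happen, in particular for the quotient of a free vertex algebra by its radical.

For finitely generated algebras this is a problem of Burnside type: which conditions on the generators, taken one at a time, make the whole algebra finite? The structure theorems of Dong and Mason \cite{dm04,dm06} and the recent finiteness theorems \cite{dgrz,drxz} do not address it, since they start from a vertex operator algebra.

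We prove that \emph{a radical-free vertex algebra with $A_0=\C$ is a strongly rational vertex operator algebra as soon as it is generated by finitely many subalgebras of affine type} (Theorem~\ref{thm:main}). The algebras of affine type include positive definite lattice algebras, integrable affine algebras, their tensor products and all conformal extensions of these. Nothing is assumed about the relative position of the subalgebras. Neither a Virasoro element, nor positivity, nor a bound on dimensions is assumed for $A$. Moreover, subalgebras of given isomorphism types can generate only finitely many different algebras.

This solves the problem for free vertex algebras. \emph{The radical-free quotients with $A_0=\C$ of finitely generated free vertex algebras are exactly the chiral Wess--Zumino--Witten algebras} (Theorem~\ref{thm:wzw} and \S\ref{sec:free}). So these algebras are characterized by one condition, in which no Lie algebra or lattice is mentioned: they have finitely many quasi-primary generators $a$ such that $Y(a,z)a$ vanishes to order $2\deg a$. If the order is lowered to the next possible value, infinite-dimensional components do occur (\S\ref{sec:sharp}).

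The closest precedent is in Lie theory: a Lie algebra generated by finitely many extremal elements is finite-dimensional \cite{zk,csuw}. Our proof extracts a current from each generator, and then uses the absence of negative degrees to produce extremal elements in the Lie algebra $A_1$. This brings in the classification of finitary Lie algebras \cite{bar,dfgg}. The method depends on currents, and it leaves open the corresponding problem for algebras with $A_1=0$, see the Question in \S\ref{sec:main}.

\section{Notations and known results}
The ground field is $\C$. For general facts on vertex algebras we refer to \cite{dl,flm}.

\subsection{Radical-free algebras}\label{sec:radfree}
As in \cite{roit}, a vertex algebra $A=\bigoplus_{d\in\Z}A_d$ has a unit $\one$, a translation operator $D$ and fields $Y(a,z)=\sum a(n)z^{-n-1}$. It also carries a locally nilpotent operator $D^*$ of degree $-1$ such that $D^*\one=0$ and
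\begin{equation}\label{fl:Dst}
[D^*,a(n)]=(2d-n-2)\,a(n+1)+(D^*a)(n),\qquad a\in A_d .
\end{equation}
An element killed by $D^*$ is \emph{minimal}, or quasi-primary. Embeddings and quotient maps preserve the grading and $D^*$. In a vertex operator algebra with Virasoro element $\omega$ we take $D^*=\omega(2)$. We say that $a$ and $b$ \emph{commute} if $a(n)b=0$ for all $n\ge0$. This relation is symmetric, and the elements commuting with a given one form a subalgebra.

Suppose that $\rad A=0$. By \cite[\S4.3]{roit}, $A$ has no negative degrees, $D^*A_1=0$, and $A$ is a vertex algebra over the commutative ring $A_0$, with a non-degenerate symmetric invariant $A_0$-valued form such that $\form\one\one=\one$. The adjoint $a(n)^*$ is a linear combination of operators $c(m)$, and
\begin{equation}\label{fl:adj}
a(n)^*=(-1)^d\,a(2d-n-2)\qquad\text{for minimal } a\in A_d .
\end{equation}
We call $A$ \emph{central simple} if $\rad A=0$ and $A_0=\C\one$. In this case $\fg=A_1$ is a Lie algebra with bracket $[x,y]=x(0)y$. It has a non-degenerate invariant symmetric form given by $x(1)y=(x,y)\one$, and
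\[
[x(m),y(n)]=[x,y](m+n)+m\,(x,y)\,\delta_{m+n,0}.
\]

\begin{Lem}\label{lem:easy}
Let $A$ be central simple.
\begin{enumerate}
\item If $a\ne0$ and $v\neq0$, then $Y(a,z)v\ne0$.
\item Let $U\subset A$ be a vertex operator algebra with Virasoro element $\omega_U$. If $v\in A$ commutes with $\omega_U$, then it commutes with $U$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) By locality, the space $K=\{v: Y(a,z)v=0\}$ is stable under all $c(n)$. Let $v\in K$ be non-zero, with top component of degree $m$. Choose $b\in A_m$ with $\form bv=1$. Then $\one=b(-1)^*v\in K$, so $a=0$.

(2) If $u\in U$ and $u(n)v=0$, then $0=\omega_U(0)u(n)v=-n\,u(n-1)v$. Now use descending induction on $n$.
\end{proof}

\subsection{Algebras of affine type}\label{sec:affine}
A vertex operator algebra is \emph{strongly rational} if it is simple, self-dual, of CFT type, $C_2$-cofinite and rational. By a \emph{basic algebra} we mean
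\[
B=V_L\otimes L_{k_1}(\fs_1)\otimes\dots\otimes L_{k_r}(\fs_r),
\]
where $L$ is a positive definite even lattice, and $L_k(\fs)$ is the simple affine vertex algebra of a finite-dimensional simple Lie algebra $\fs$ at a positive integer level $k$. We allow $L=0$ and $r=0$. The Virasoro element of $B$ is the Sugawara element of $B_1$.

\begin{Def}
A vertex operator algebra is \emph{of affine type} if it contains a basic algebra with the same Virasoro element.
\end{Def}

We use three known facts about a basic algebra $B$.
\begin{itemize}
\item[(B1)] Every weak $B$-module is a direct sum of irreducible ordinary modules, and there are finitely many of these up to isomorphism \cite{dlm}.
\item[(B2)] A simple self-dual vertex operator algebra of CFT type that contains $B$ with the same Virasoro element is strongly rational \cite[\S3]{hkl}, see also \cite{mcrae}. Such extensions correspond to connected \'etale algebras in the category of $B$-modules, so there are finitely many of them up to isomorphism \cite[\S3]{dmno}.
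\item[(B3)] Let $h\in B_1$ be such that $h(0)$ is diagonalizable on $B$ with integer eigenvalues. Every $B$-module $M$ has a twist $M^{(h)}$, its \emph{spectral flow} \cite{li97}. It has the same underlying space and the same submodules, and $(M^{(h)})^{(-h)}=M$. In $M^{(h)}$ the operators $h(n)$ and $\omega(n+1)$ are replaced by $h(n)+\delta_{n,0}(h,h)$ and $\omega(n+1)+h(n)+\frac12\delta_{n,0}(h,h)$.
\end{itemize}

An extension as in (B2) is a \emph{WZW algebra} if it is a direct sum of $B$-modules of the form $B^{(h)}$. These are the chiral algebras of the Wess--Zumino--Witten models of compact connected Lie groups, see \cite{hen}.

\section{Extremal fields}
In this section and the next one $A$ is central simple and $\fg=A_1$.

\begin{Def}
Let $a\in A_d$, $d\geq1$, be a non-zero minimal element. We call $a$ \emph{extremal} if $a(n)a=0$ for all $n\ge-2d$. We call $a$ an \emph{exponential} of $h\in\fg$ if
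\begin{equation}\label{fl:exp}
(h,h)=2d,\qquad h(n)a=2d\,\delta_{n,0}\,a\quad(n\ge0),\qquad Da=h(-1)a .
\end{equation}
An element $h\in\fg$ that has an exponential is a \emph{lattice current}.
\end{Def}

In $V_L$ the element $e^\alpha$ is an exponential of $\alpha\in L\setminus\{0\}$. In $L_k(\fs)$ let $x,\theta^\vee,y$ be the $sl_2$-triple of the highest root. Then $x(-1)^k\one$ is an exponential of $\theta^\vee$; the last equation in \eqref{fl:exp} is obtained by applying $y(0)$ to $x(-1)^{k+1}\one=0$. The conjugates of $\theta^\vee$ span $\fs$, so the degree 1 component of a basic algebra is spanned by lattice currents.

\subsection{The current of an extremal field}

\begin{Prop}\label{prop:current}
Every extremal element is an exponential of a lattice current.
\end{Prop}

\begin{proof}
Let $a\in A_d$ be extremal. By \eqref{fl:adj} there is $b\in A_d$ with $a(2d-1)b=\one$. Put $h=a(2d-2)b$, so that $w^{2d}Y(a,w)b=\one+hw+\cdots$. Since $a$ commutes with itself,
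\[
P(z,w)=(zw)^{2d}\,Y(a,z)Y(a,w)b
\]
is a symmetric element of $A[[z,w]]$. By associativity, $P(x+w,w)$ equals $(x+w)^{2d}w^{2d}\,Y(Y(a,x)a,w)b$, which is divisible by $x^{2d}$. Hence $P=(z-w)^{2d}\Phi$ for a symmetric $\Phi\in A[[z,w]]$, and
\[
(1-w/z)^{2d}\,\Phi(z,w)=Y(a,z)(\one+hw+\cdots).
\]
At $w=0$ this gives $\Phi(z,0)=e^{zD}a$. By symmetry, $\Phi=a+(z+w)Da$ modulo terms of degree 2. The coefficient of $w$ now gives
\[
Y(a,z)h=-2d\,z^{-1}a+(1-2d)Da+O(z).
\]
Therefore $Y(h,z)a=e^{zD}Y(a,-z)h=2d\,z^{-1}a+Da+O(z)$, which proves the last two conditions in \eqref{fl:exp}. Finally,
\[
h(1)h=2d\,a(2d-1)b+a(2d-2)h(1)b .
\]
The last term lies in $A_0$ and is orthogonal to $\one$, because $a(2d-2)^*\one=\pm a(0)\one=0$. So $(h,h)=2d$.
\end{proof}

\begin{Rem}
Since $\Phi(0,0)=a\neq0$, the series $Y(a,z)a$ cannot vanish to order greater than $2d$. This explains the word ``extremal''.
\end{Rem}

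\subsection{Lattice currents}
Let $h$ be a lattice current with exponential $a\in A_d$. Set
\[
\Omega=\{v\in A: h(n)v=0\ \text{ for } n>0\},\qquad E(z)=\exp\Big(\sum_{n>0}h(-n)z^n/n\Big).
\]
Then $A=\C[h(-1),h(-2),\dots]\otimes\Omega$ by \cite[\S1.7]{flm}. As $\Omega$ is orthogonal to $h(-n)A$ for $n>0$, the form is non-degenerate on $\Omega$. The next proof uses the $Z$-operators of Lepowsky and Wilson \cite{lw}. Note that $h(0)$ is not known in advance to be locally finite.

\begin{Prop}\label{prop:charge}
\begin{enumerate}
\item The operator $h(0)$ is diagonalizable. Its eigenvalues $\lambda$ on $A_m$ are integers and satisfy $|\lambda|\le m/2+2d$.
\item If $0\neq v\in\Omega$ and $h(0)v=\lambda v$, then $Y(a,z)v=z^\lambda E(z)v'$ with $v'\ne0$. In particular, $a$ is extremal, and every element commuting with $h$ commutes with $a$.
\item If $x_1,\dots,x_r\in\fg$ are eigenvectors of $\ad h$ with positive eigenvalues and $r>4d$, then $x_1(-1)\cdots x_r(-1)\one=0$.
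\end{enumerate}
\end{Prop}

\begin{proof}
For $v\in\Omega$ write $Z(z)v=E(z)^{-1}Y(a,z)v=\sum_n z^nZ_nv$. It follows from \eqref{fl:exp} that $[h(n),Y(a,z)]=2d\,z^nY(a,z)$ and $\partial_zY(a,z)={:}Y(h,z)Y(a,z){:}$. Thus $Z_n$ maps $\Omega_m$ to $\Omega_{m+d+n}$, and
\begin{equation}\label{fl:Z}
Z_nh(0)=nZ_n,\qquad h(0)Z_n=(n+2d)Z_n .
\end{equation}
By Lemma~\ref{lem:easy}(1), $Z(z)$ is injective. So if $v\in\Omega_m$ is an eigenvector with eigenvalue $\lambda$, then $\lambda\in\Z$ and $Z(z)v=z^\lambda Z_\lambda v\neq0$. This proves (2). The vector $Z_{\lambda+2d}Z_\lambda v$ is then also non-zero. Its degree is $m+2\lambda+4d$, whence
\begin{equation}\label{fl:lower}
\lambda\ge-m/2-2d .
\end{equation}

Now let $v\in\Omega_m$ be arbitrary, and suppose that $Z_nv\ne0$. Choose a homogeneous $u\in\Omega$ with $\form u{Z_nv}\neq0$. By \eqref{fl:adj},
\[
\form u{Z_nv}=\form u{a(-n-1)v}=(-1)^d\form{Z_{-n-2d}\,u}{v}.
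\]
So $Z_{-n-2d}\,u$ is a non-zero vector of $\Omega_m$, and by \eqref{fl:Z} it has eigenvalue $-n$. By \eqref{fl:lower} we get $n\le m/2+2d$, while $n\ge-m-d$ for reasons of degree. Let $p(t)=\prod(t-n)$ over the integers $n$ in this range. Then $Z(z)p(h(0))=0$ on $\Omega_m$ by \eqref{fl:Z}, hence $p(h(0))=0$ there. Together with \eqref{fl:lower} this proves (1) on $\Omega$, and so on $A$.

The vector in (3) has degree $r$ and eigenvalue at least $r>r/2+2d$, so it is zero.
\end{proof}

\begin{Prop}\label{prop:lattice}
Let $\fh\subset\fg$ be a finite-dimensional abelian subalgebra spanned by lattice currents. The lattice currents in $\fh$, together with $0$, form a positive definite even lattice $\Lambda$ of rank $\dim\fh$. Their exponentials and $\fh$ generate a subalgebra isomorphic to $V_\Lambda$.
\end{Prop}

\begin{proof}
Let $0\neq h\in\Lambda$ have exponential $a\in A_d$. For $g\in\fh$ the element $g-\frac{(g,h)}{2d}h$ commutes with $h$, hence with $a$. Therefore
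\begin{equation}\label{fl:weight}
g(n)a=\delta_{n,0}\,(g,h)\,a\qquad(g\in\fh,\ n\ge0).
\end{equation}

We show first that $-h\in\Lambda$. There is $b\in\Omega_d$ with $h(0)b=-2d\,b$ and $\form ab\ne0$. After rescaling, $Y(a,z)b=z^{-2d}E(z)\one$. We have $(D-\partial_z)E(z)\one=-h(-1)E(z)\one$ and $D^*E(z)\one=z^2\partial_zE(z)\one$. It follows that
\begin{align*}
Y(a,z)\big(Db+h(-1)b\big)&=\big(D-\partial_z+h(-1)-2d/z\big)Y(a,z)b=0,\\
Y(a,z)D^*b&=\big(D^*-z^2\partial_z-2dz\big)Y(a,z)b=0 .
\end{align*}
By Lemma~\ref{lem:easy}(1), $b$ is an exponential of $-h$. The operator $Z_{-2d}$ embeds the span of all exponentials of $-h$ into $A_0$. Hence exponentials are unique up to scalars.

Next let $a'$ be an exponential of $h'\in\Lambda$. By \eqref{fl:weight} and Proposition~\ref{prop:charge}(2),
\begin{equation}\label{fl:prod}
Y(a,z)a'=z^{(h,h')}E(z)a'',\qquad a''\ne0 .
\end{equation}
Here $a''=a(n)a'$ with $n=-(h,h')-1$. This element has degree $\frac12(h+h',h+h')$. It is minimal by \eqref{fl:Dst}, and it satisfies \eqref{fl:weight} with $h+h'$ in place of $h$. Using $a(n-1)a'=h(-1)a''$, we get
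\[
Da''=-n\,a(n-1)a'+a(n)h'(-1)a'=(h+h')(-1)a''.
\]
If $\deg a''=0$, this forces $h+h'=0$. Otherwise $a''$ is an exponential of $h+h'$.

So $\Lambda$ is a group, on which the form is even, and positive on non-zero elements. Elements of $\Lambda$ independent over $\Z$ have a positive definite Gram matrix, so they are independent over $\C$. Since $\Lambda$ is integral and spans $\fh$, it is a lattice of rank $\dim \fh$. The subalgebra in question is a direct sum of Fock spaces, one for each element of $\Lambda$, with non-zero products \eqref{fl:prod}. These properties characterize $V_\Lambda$ \cite{lx}.
\end{proof}

\section{The Lie algebra of currents}\label{sec:lie}

\begin{Thm}\label{thm:lie}
Let $h_1,\dots,h_n$ be lattice currents, $(h_i,h_i)=2d_i$. Assume that
\begin{equation}\label{fl:hyp}
\{x\in\fg:\ [h_i,x]=0\ \text{ and }\ (h_i,x)=0\ \text{ for all } i\}=0 .
\end{equation}
Then $\fg=\fs_1\oplus\dots\oplus\fs_r\oplus\fz$ is an orthogonal sum of ideals with the following properties. Each $\fs_j$ is simple and finite-dimensional, and generates $L_{k_j}(\fs_j)$ for a positive integer $k_j$. We have $r\le4\sum d_i$. The ideal $\fz$ is abelian and is spanned by the projections of the $h_i$.
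\end{Thm}

The proof rests on two lemmas. In both of them $h$ is a lattice current, $(h,h)=2d$, and $\fc\subset\fg$ is an $\ad h$-stable subalgebra on which the form is non-degenerate.

\begin{Lem}\label{lem:rank}
Suppose that $[h,\fc]\ne0$, and let $\mu$ be the largest eigenvalue of $\ad h$ on $\fc$. Then there are an integer $k\geq1$ and an $sl_2$-triple $x,\,t=[x,y],\,y$ in $\fc$, with $x$ and $y$ of eigenvalues $\mu>0$ and $-\mu$, such that $(x,y)=k$, \ $x(-1)^{k+1}\one=0$ and
\begin{equation}\label{fl:rank}
[x,[x,v]]=-\tfrac2k\,(x,v)\,x\qquad\text{for all } v\in\fc .
\end{equation}
\end{Lem}

\begin{proof}
The eigenvalues on $\fc$ are symmetric about $0$, so they lie in $[-\mu,\mu]$ and $\mu>0$. Let $\fm$ be the $\mu$-eigenspace. The operators $u(-1)$, $u\in\fm$, commute, and we abbreviate $u_1(-1)\cdots u_j(-1)\one$ to $u_1\cdots u_j$. By Proposition~\ref{prop:charge}(3), for every non-zero $x\in\fm$ there is a largest $k\geq1$ with $x^k\neq0$. Choose $x$ for which this $k$ is the smallest.

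Let $X=\ad x$ on $\fc$. Then $X^3=0$, and $J=X^2\fc$ lies in $\fm$. For $v\in\fc$ put $V=\ad v$. Expanding $\ad(X^3v)=0$ gives Kostrikin's identity
\begin{equation}\label{fl:kost}
XVX^2=X^2VX .
\end{equation}
The operator $\delta_v=[v,x](0)$ sends $x$ to $X^2v$. It preserves $J$, because $(VX-XV)X^2=-X^2VX$. Also,
\[
0=v(1)\,x^{k+1}=(k+1)(x,v)\,x^k+\tbinom{k+1}2\,x^{k-1}(X^2v),
\]
so that
\begin{equation}\label{fl:trace}
\delta_v\,x^k=k\,x^{k-1}(X^2v)=-2(x,v)\,x^k .
\end{equation}

We claim that $x^{k-j}w_1\cdots w_j\in\C x^k$ for all $w_1,\dots,w_j\in J$ and $0\le j\le k$. Assume this for some $j<k$, and apply $\delta_v$ to such a product. By \eqref{fl:trace} the result lies in $\C x^k$. So do the terms in which $\delta_v$ acts on one of the $w_i$. The remaining term is $(k-j)\,x^{k-j-1}(X^2v)\,w_1\cdots w_j$, and the claim follows by induction.

For $w\in J$ we thus have $(w-sx)^k=p(s)\,x^k$, where $p$ is a polynomial of degree $k$. If $s$ is a root of $p$, then $w=sx$ by the minimality of $k$. Hence $J\subset\C x$, and \eqref{fl:trace} gives \eqref{fl:rank}.

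Take $v$ of eigenvalue $-\mu$ with $(x,v)=k$, and set $t=[x,v]$, \ $y=-\frac12V^2x$. Then $[t,x]=2x$, and consequently $[x,y]=t$ and $(x,y)=k$. Since $V^3=0$, identity \eqref{fl:kost} holds with $X$ and $V$ interchanged. It gives $[t,V^2x]=-V^2XVx=-2V^2x$, that is, $[t,y]=-2y$.
\end{proof}

\begin{Lem}\label{lem:support}
\begin{enumerate}
\item Let $(x_j,t_j,y_j)$, $1\le j\le r$, be $sl_2$-triples in $\fg$ that centralize one another. If $(x_j,y_j)\ne0$ and each $x_j$ is an eigenvector of $\ad h$ with positive eigenvalue, then $r\le4d$.
\item There is a finite subset of $\fc$ whose centralizer in $\fc$ is killed by $\ad h$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) Different triples are orthogonal, so
\[
y_1(1)\cdots y_r(1)\,x_1(-1)\cdots x_r(-1)\one=\prod_j(x_j,y_j)\,\one\ne0 .
\]
Apply Proposition~\ref{prop:charge}(3).

(2) If $[h,\fc]\ne0$, let $\fa$ be the span of the triple from Lemma~\ref{lem:rank}, and $\fc'$ its centralizer in $\fc$. As $\ad x$ and $\ad y$ are nilpotent, $\fc$ is a sum of finite-dimensional $\fa$-modules. So $\fc=\fc'\oplus[\fa,\fc]$, and this sum is orthogonal. Thus $\fc'$ is again an $\ad h$-stable subalgebra with a non-degenerate form, and we can repeat the construction inside $\fc'$. By (1), it stops after at most $4d$ steps.
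\end{proof}

We also use the following result from Lie theory. Let $\fb$ be an infinite-dimensional simple complex Lie algebra. Assume that it has no non-zero element $s$ with $(\ad s)^2=0$, and that $[x,[x,\fb]]=\C x$ for some $x\neq0$. Then $\fb$ is finitary \cite{dfgg}. By \cite{bar}, it is therefore the algebra of traceless finite rank operators of a dual pair of vector spaces, or the algebra of skew-adjoint finite rank operators on a space with a non-degenerate symmetric or alternating form. Finitely many such operators are supported on a non-degenerate finite-dimensional subspace (or subpair). Hence:
\begin{itemize}
\item[(F1)] $\fb$ is a directed union of finite-dimensional simple subalgebras;
\item[(F2)] every finite subset of $\fb$ is centralized by some simple subalgebra.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:lie}]
A simple subalgebra $\fp\subset\fg$ with $[h_i,\fp]=0$ has $(h_i,\fp)=(h_i,[\fp,\fp])=0$. So \eqref{fl:hyp} implies that
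\begin{equation}\label{fl:nosimple}
\text{no simple subalgebra of $\fg$ centralizes all the $h_i$.}
\end{equation}

Suppose that ideals $\fs_1,\dots,\fs_j$ of the required kind have been found, $j\ge0$. Their orthogonal complement $\fc$ is a complementary ideal with a non-degenerate form. Assume that $[h_i,\fc]\ne0$ for some $i$. Take $x,t,y$ and $k$ from Lemma~\ref{lem:rank}, and let $\fb\subset\fc$ be the ideal generated by $x$. We show in three steps that $\fb$ can serve as $\fs_{j+1}$.

\subsubsection*{Step 1}
Let $\Gamma$ be the group generated by the automorphisms $\exp\ad w$ of $\fc$, for $w\in\fb$ with $\ad w$ nilpotent. It preserves the form, so every $u\in\Gamma x$ satisfies \eqref{fl:rank}. We claim that $\Gamma x$ spans $\fb$.

By \eqref{fl:rank} and the representation theory of $sl_2$, the operator $\ad t$ is diagonalizable on $\fc$ with eigenvalues between $-2$ and $2$, and its $2$-eigenspace is $\C x$. If $[t,w]=0$, then $[w,x]\in\C x$. If $w$ is an eigenvector of $\ad t$ with non-zero eigenvalue, then $w\in\fb$ and $\ad w$ is nilpotent. In this case $[w,x]$ is a coefficient of the polynomial $\exp(s\ad w)x$. Thus $[\fc,x]$ lies in the span of $\Gamma x$. Applying $\Gamma$, we see that this span is an ideal, which proves the claim.

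\subsubsection*{Step 2}
Let $\fb_0=\fb\cap\fb^\perp$. It is central in $\fb$, since $([\fb_0,\fb],\fc)=(\fb_0,[\fb,\fc])=0$, and it contains no element of $\Gamma x$, since $(x,y)\neq0$. If $s\in\fb\setminus\fb_0$, then $(u,s)\ne0$ for some $u\in\Gamma x$. By \eqref{fl:rank} the ideal of $\fb$ generated by $s$ contains $u$. Being $\Gamma$-stable, it equals $\fb$. So $\bar\fb=\fb/\fb_0$ is simple.

Suppose that such an $s$ satisfies $(\ad s)^2=0$ on $\bar\fb$. Expanding $\ad[s,[s,u]]=0$ gives $\ad s\,\ad u\,\ad s=0$ on $\bar\fb$. Applying this to $u$ and using \eqref{fl:rank}, we get $[s,u]=0$ in $\bar\fb$. This is impossible, because $[u,[u,s]]$ is a non-zero multiple of $u$.

Hence $\bar\fb$ is finite-dimensional or finitary, and in both cases (F1) holds. Each finite-dimensional simple subalgebra of $\bar\fb$ has a unique lift to the central extension $\fb$. The union of the lifts is a subalgebra complementary to $\fb_0$. As $x\in[\fb,\fb]$, we have $\fb=[\fb,\fb]$, and therefore $\fb_0=0$. So $\fb$ is simple and its form is non-degenerate.

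\subsubsection*{Step 3}
Apply Lemma~\ref{lem:support}(2) to $\fb$ and each of $h_1,\dots,h_n$. We obtain a finite subset of $\fb$ whose centralizer in $\fb$ centralizes all the $h_i$. By (F2) and \eqref{fl:nosimple}, $\fb$ is finite-dimensional.

Since $x$ spans the top eigenspace of $\ad t$, it is a highest root vector for a suitable Borel subalgebra, and $t$ is its coroot. The equality $(t,t)=2k$ says that the level is $k$. As $x(-1)^{k+1}\one=0$, the vertex subalgebra generated by $\fb$ is $L_k(\fb)$ \cite{fz}. We put $\fs_{j+1}=\fb$.

\smallskip
By Lemma~\ref{lem:support}(1), each $h_i$ can be used in this construction at most $4d_i$ times. So after $r\le4\sum d_i$ steps we reach a complement $\fz$ centralized by all the $h_i$. The projections $z_i$ of the $h_i$ to $\fz$ are central. By \eqref{fl:hyp} no non-zero element of $\fz$ is orthogonal to all the $z_i$. Hence $\dim\fz$ is at most the dimension of their span, and they span $\fz$.
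\end{proof}

\section{The finiteness theorems}\label{sec:main}
\subsection{Generation by subalgebras of affine type}

\begin{Thm}\label{thm:main}
Let $A$ be a central simple vertex algebra generated by finitely many subalgebras $U_1,\dots,U_p$, each a vertex operator algebra of affine type.
\begin{enumerate}
\item $A$ is a strongly rational vertex operator algebra of affine type. In particular, $\dim A_m<\infty$ for all $m$.
\item For given $U_1,\dots,U_p$ there are only finitely many such $A$ up to isomorphism.
\end{enumerate}
\end{Thm}

\begin{proof}
Let $B^i\subset U_i$ be a basic algebra containing the Virasoro element $\omega_i$ of $U_i$. Choose a finite spanning set of lattice currents in each $B^i_1$, and let $h_1,\dots,h_n$ be the list of all of them. The numbers $n$ and $d_i=\frac12(h_i,h_i)$ depend only on $U_1,\dots,U_p$.

\subsubsection*{Step 1}
An element commuting with $B_1^i$ commutes with $\omega_i$, and hence with $U_i$ by Lemma~\ref{lem:easy}(2). So an element of $\fg=A_1$ that commutes with all the $h_i$ commutes with $A$. It is then orthogonal to $\fg$, hence zero. Thus Theorem~\ref{thm:lie} applies, and $\fg=\fs\oplus\fz$ with $\fs=\fs_1\oplus\dots\oplus\fs_r$.

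Let $\omega$ be the Sugawara element of $\fg$. For $m\ge0$ the operators $\omega(m)$ and $\omega_i(m)$ agree on $B^i_1$. So $\omega-\omega_i$ commutes with $B_1^i$, and therefore with $U_i$. It follows that $\omega(0)$, $\omega(1)$ and $\omega(2)$ agree with $D$, the grading operator and $D^*$ on every $U_i$. By the commutator formula and \eqref{fl:Dst}, they agree on $A$.

\subsubsection*{Step 2}
By (B1), $A$ is a sum of integrable modules over the affinization of $\fs$. So the exponentials of the operators $x(0)$, for root vectors $x$, are automorphisms of $A$. They generate a group $G$ that acts on $\fs$ as the adjoint group and fixes $\fz$.

Fix a Cartan subalgebra $\ft\subset\fs$ and let $\fh=\ft\oplus\fz$. Since $\ad h_i$ is diagonalizable, $h_i$ is $G$-conjugate to a lattice current $h_i'\in\fh$. The $h_i'$ and the coroots of the long roots span $\fh$. By Proposition~\ref{prop:lattice} they generate a positive definite even lattice $\Lambda'$ of rank $\dim\fh$. The lattice $L=\Lambda'\cap\fz$ is the orthogonal complement of the coroots in $\Lambda'$, so it has rank $\dim\fz$. By Proposition~\ref{prop:charge}(2), $V_L$ commutes with $\fs$. Therefore $A$ contains the basic algebra
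\[
B=V_L\otimes L_{k_1}(\fs_1)\otimes\dots\otimes L_{k_r}(\fs_r),
\]
whose Virasoro element is $\omega$.

\subsubsection*{Step 3}
By (B1), $A$ is a direct sum of irreducible $B$-modules of finitely many types. We show that the multiplicities are finite.

Let $P$ be the space of vectors killed by $x(m)$ for all $x\in\fg$, $m>0$. It is a direct sum of finite-dimensional irreducible $\fg$-modules, and its elements are minimal. The form is non-degenerate on $P$, as $A$ is the orthogonal sum of $P$ and $\sum_{m>0}\fg(-m)A$. The lowest component of each irreducible $B$-submodule lies in $P$. So it is enough to bound the multiplicity of an irreducible $\fg$-module $M$ in $P_\Delta$, for $\Delta>0$.

Let $\varphi_1,\dots,\varphi_q:M\to P_\Delta$ be linearly independent homomorphisms. There are homomorphisms $\psi_1,\dots,\psi_q:M^*\to P_\Delta$ with $\form{\varphi_iu}{\psi_jv}=\delta_{ij}\,v(u)$. For $\sigma\in S_q$ consider
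\[
F_\sigma=\Big\langle\one\,\Big|\,\prod_{j=1}^qY(\varphi_ju_j,z_j)\prod_{j=1}^qY(\psi_{\sigma(j)}v_j,w_j)\,\one\Big\rangle ,
\]
a rational function of $z,w$ with values in the dual of $M^{\otimes q}\otimes(M^*)^{\otimes q}$. Since $D=\omega(0)$, all the $F_\sigma$ satisfy the same Knizhnik--Zamolodchikov system \cite{kz}. A solution of this system is determined by its value at one point, so the $F_\sigma$ span a space of dimension at most $(\dim M)^{2q}$.

On the other hand, they are linearly independent. Indeed, multiply $F_\sigma$ by $\prod_j(z_{\tau(j)}-w_j)^{2\Delta}$ and set $z_{\tau(j)}=w_j$ for all $j$. The result is $\pm\prod_j\form{\varphi_{\tau(j)}u_{\tau(j)}}{\psi_{\sigma(j)}v_j}$, which is a non-zero functional exactly when $\sigma=\tau$. So $q!\le(\dim M)^{2q}$, and $q<3(\dim M)^2$.

Hence $A$ is a vertex operator algebra, and (B2) proves (1).

\subsubsection*{Step 4}
By (B2), to prove (2) it suffices to show that there are finitely many possibilities for $B$. We have $r\le4\sum d_i$ and $\dim\fz\le n$. Fix $j$, and let $s_i$ be the component of $h_i$ in $\fs_j$. It is semisimple and the roots take integer values on it. Let $(\,,)_0$ be the form on $\fs_j$ for which long roots have norm 2. Since $\Lambda'$ is positive definite,
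\[
k_j\,(s_i,s_i)_0\le2d_i .
\]
By \eqref{fl:nosimple} some $s_i$ is non-zero, and then $(s_i,s_i)_0\ge\frac12$. This bounds $k_j$.

Suppose that $\fs_j$ is $sl_N$, $so_N$ or $sp_N$. The eigenvalues of $s_i$ on $\C^N$ are real, and the sum of their squares is at most $4d_i$. So at most $16d_i$ of them have absolute value $\ge\frac12$. By integrality the others are equal to each other, and they are zero in the orthogonal and symplectic cases. Thus $s_i$ differs from a scalar by an operator of rank at most $16d_i$. If $N$ were large compared with $\sum d_i$, all these operators would be centralized by a simple subalgebra, as in (F2). This contradicts \eqref{fl:nosimple}, so $N$ is bounded.

Finally, $\Lambda'$ is generated by a bounded number of vectors of bounded norm. Their integer Gram matrix takes finitely many values, and it determines $L$.
\end{proof}

\subsection{Generation by extremal fields}

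\begin{Thm}\label{thm:wzw}
A central simple vertex algebra is generated by finitely many extremal elements if and only if it is a WZW algebra. If the number and the degrees of the generators are fixed, there are finitely many such algebras up to isomorphism.
\end{Thm}

\begin{proof}
Let $A$ be generated by extremal elements $a_i\in A_{d_i}$. By Propositions \ref{prop:current} and~\ref{prop:lattice}, $a_i$ is an exponential of some $h_i$ and lies in a subalgebra $V_{\Z h_i}$ with $(h_i,h_i)=2d_i$. So Theorem~\ref{thm:main} applies and gives the last assertion.

Keep the notation of its proof. Let $\Lambda\subset\fh$ be the lattice of Proposition~\ref{prop:lattice}. For $h\in\Lambda$ let $e^h$ be an exponential of $h$, with $e^0=\one$, and let $M_h$ be the $B$-module generated by $e^h$. In the twist $A^{(-h)}$ the operator $\omega(0)$ becomes $D-h(-1)$, which kills $e^h$. A non-zero vector killed by $\omega(0)$ generates a copy of $B$ \cite{li94}. Hence $M_h\cong B^{(h)}$.

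The product of $A$ induces an intertwining operator from $M_h\times M_{h'}$ to $A/M_{h+h'}$. It vanishes on $(e^h,e^{h'})$ by \eqref{fl:prod}. Since $M_h$ and $M_{h'}$ are irreducible, it vanishes identically \cite[Proposition 11.9]{dl}. So $\sum_hM_h$ is a subalgebra. It is $G$-stable and each $a_i$ is $G$-conjugate to a multiple of $e^{h_i'}$. Therefore $A=\sum_h M_h$ is a WZW algebra.

Conversely, let $A$ be a WZW algebra. By (B3), each summand $B^{(h)}\neq B$ is generated over $B$ by an exponential of $h$. The algebra $V_L$ is generated by finitely many exponentials. So is $L_k(\fs)$, since $\fs$ is spanned by lattice currents, and by \eqref{fl:prod} a lattice current $h$ is a product of exponentials of $h$ and $-h$. All these exponentials are extremal by Proposition~\ref{prop:charge}(2).
\end{proof}

Our arguments say nothing about subalgebras without currents, such as the simple Virasoro algebra of central charge $\frac12$.

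\begin{Que}
Is a central simple vertex algebra generated by finitely many copies of this Virasoro algebra finite-dimensional in each degree?
\end{Que}

\section{Examples}
\subsection{Free vertex algebras}\label{sec:free}
Let $F=F_N(\mathcal G)$ be the free vertex algebra on a finite set $\mathcal G$ with locality bound $N$ \cite{free}. Following \cite[\S5.2]{roit}, put $\deg a=-\frac12N(a,a)$ and $D^*a=0$ for $a\in\mathcal G$. In a central simple quotient of $F$ each generator becomes a scalar or an extremal element. By Theorem~\ref{thm:wzw}, the central simple quotients of such algebras $F$ are precisely the WZW algebras. For instance, the Lie algebra $E_8$ is generated by five long root elements \cite{csuw}, so $V_{E_8}$ is a quotient of a free vertex algebra on five generators of degree 1.

\begin{Cor}\label{cor:free}
Let $A$ be a radical-free quotient of $F$ such that $A_0$ is an integral domain. Then every $A_m$ has finite rank over $A_0$. The rank is bounded in terms of $m$ and the numbers $N(a,a)$, independently of $N(a,b)$ for $a\ne b$. Moreover, $A_0$ has finite transcendence degree over $\C$.
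\end{Cor}

\begin{proof}
Let $K$ be an algebraic closure of the field of fractions of $A_0$. It has the cardinality of the continuum, so it is isomorphic to $\C$ as an abstract field. The form on $K\otimes_{A_0}A$ is non-degenerate, so this algebra is central simple over $K$. By Theorem~\ref{thm:wzw} it belongs to a finite list of WZW algebras, determined by the numbers $N(a,a)$. This bounds the ranks.

A WZW algebra has a finite set of strong generators. Let $K_0\subset K$ be the field generated over $\Q$ by the coefficients needed to express their non-negative products, and the elements of $\mathcal G$, as normally ordered polynomials in them. Every word of degree 0 in $\mathcal G$ takes its value in $K_0$, by the commutator and associativity formulas. These values span $A_0$ over $\C$, and $K_0$ is finitely generated.
\end{proof}

\begin{Rem}
The last remark of \cite{roit} states without proof that $(F/\rad F)_0$ is a polynomial algebra in infinitely many variables. For finite $\mathcal G$ and the grading used there, Corollary~\ref{cor:free} excludes this.
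\end{Rem}

\subsection{Weaker locality}\label{sec:sharp}
The order of $Y(a,z)a$ at $z=0$ is even, by skew-symmetry. So the next condition after extremality is $a(n)a=0$ for $n\ge2-2d$. We show that it does not imply finiteness for any $d\geq 1$.

Let $e,h,f$ be the standard basis of $sl_2$. Equip $\fg=sl_2\otimes\C[t,t^{-1}]$ with the constant term of the trace form, which is non-degenerate. This Lie algebra is generated by the set $S=\{e,\,ft,\,ft^{-1}\}$ of isotropic elements. Let $A$ be the affine vertex algebra of $\fg$ modulo its radical. It is central simple and generated by $S$, and $A_1=\fg$ is infinite-dimensional. This settles the case $d=1$.

For $d>1$ take $(\alpha,\alpha)=2d-2$, and let $C\subset A\otimes V_{\Z\alpha}$ be generated by the six elements $x\otimes e^{\pm\alpha}$, $x\in S$. They are minimal of degree $d$ and satisfy the weaker condition. We have
\[
(e\otimes e^\alpha)(2d-2)(ft^{\pm1}\otimes e^{-\alpha})\in\C^\times\, ht^{\pm1}\otimes\one .
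\]
Applying the zero modes of these elements repeatedly, we find $et^m\otimes e^\alpha$ and $ft^m\otimes e^{-\alpha}$ in $C_d$ for all $m\in\Z$. The two families are paired non-degenerately, so the central simple algebra $C/\rad C$ is infinite-dimensional in degree $d$.

Thus the general question of \cite[\S4.3]{roit} has an affirmative answer, even for finitely generated simple algebras, and the order of vanishing in Theorem~\ref{thm:wzw} is sharp.

\end{document}
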